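\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\tV}{\tilde V}
\newcommand{\tM}{\tilde M}
\newcommand{\tK}{\tilde K}

\begin{document}

\title{Trivializing bands and four-punctured tori: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Armas-Sanabria and Eudave-Mu\~noz found strongly invertible hyperbolic knots with a surgery whose only incompressible torus meets the surgered solid torus in four disks and misses the axis. We reprove this for their whole four-parameter family, using a lemma on annuli in handlebodies and one product of $2\times2$ matrices.
\end{abstract}

\maketitle

\section{Introduction}

A band for a link $K\subset S^3$ is a rectangle $b$ that meets $K$ exactly in two opposite sides. Exchanging these sides for the other two gives a link $K_b$, and $b$ is \emph{trivializing} if $K_b$ is the unknot. A knot $K$ is a satellite if it lies in a knotted solid torus $V$, and is neither a core of $V$ nor contained in a ball in $V$. Then $Q=\partial V$ is called a satellite torus.

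A crossing change that unknots a satellite knot can be moved off the satellite torus \cite{ST}. Armas-Sanabria and Eudave-Mu\~noz \cite{AE} showed that bands behave differently. Their satellite knots $K(m,n,p;q)$ have a trivializing band, but none that avoids $Q$. Their main theorem concerns the knots $\tK(m,n,p;q)$ obtained by lifting the band to the double branched cover. These are hyperbolic and strongly invertible, and have a surgery with a unique incompressible torus, which meets the surgered solid torus in four disks and is disjoint from the axis.

The proof in \cite{AE} analyzes the disks, spheres, annuli, M\"obius bands and tori in the pattern, in a sequence of seven lemmas. Equivariant theorems carry this information to the cover. The hyperbolicity of $\tK$ then needs the equivariant torus theorem and the surgery theorems of Gabai \cite{Ga}, Gordon \cite{Go} and Gordon--Luecke \cite{GL}. For a different family, Eudave-Mu\~noz and Teragaito \cite{ET} avoid equivariance by noting that the arcs of the dual knot cannot lie in a product region, but they still need these surgery theorems.

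Here we prove the theorem of \cite{AE} without any of these tools (Theorem \ref{main}). We work in the cover from the start. Over $\mathbb Q$, the cover of the pattern has the homology of a punctured torus bundle. The trace of the monodromy is used to show that this cover is hyperbolic, and two other matrix entries show that the two arcs of the dual knot in it are essential and not homotopic. The four-punctured torus cuts the exterior of $\tK$ into two handlebodies, and hyperbolicity follows by a direct argument. We also check that the number four is minimal.

The examples, their division into four regions, and Propositions \ref{unknot} and \ref{parity} come from \cite{AE}. Lemmas \ref{annulus} and \ref{block} are elementary cases of the theory of companion annuli and simple pairs developed by Valdez-S\'anchez \cite{V1,V2}, and rational homology monodromies are studied in \cite{GS}. The closest relative of Lemma \ref{pattern} is a hyperbolicity criterion in \cite{EGMR} for genus one knots in $S^3$ built from simple pairs. Lemma \ref{hyperbolic} uses the remark from \cite{ET} mentioned above, and resembles a criterion in \cite{KO} for twice-punctured tori of non-integral slope. We prove everything that we need from these papers.

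Besides standard facts on incompressible surfaces and Seifert manifolds \cite{H}, we use the Montesinos trick \cite{Mon} and Thurston's hyperbolization theorem \cite{Th}. The latter says that a compact orientable irreducible $3$-manifold bounded by an incompressible torus, in which every incompressible torus is boundary parallel, is Seifert fibered or hyperbolic. A hyperbolic one is not Seifert fibered, and its incompressible annuli and tori are boundary parallel.

\section{Main examples}

Let $R(s)$ be the rational tangle of fraction $s$. Thus $R(\infty)$ consists of two vertical strings and $R(0)$ of a cup above a cap, while $R(j)$ and $R(1/j)$ have $j$ horizontal and $j$ vertical crossings. For an integer $j$, placing $R(j)$ beside $R(s)$ gives $R(s+j)$, and placing $R(1/j)$ below $R(1/s)$ gives $R(1/(s+j))$.

Fix integers $m,n,p,q$ with $m,n\neq0$ and $q$ odd. We assume $|q|\ge3$, so that the companion defined below is knotted. Put
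\[
\alpha=n+\frac{p}{pq+1},\qquad (s_1,s_2,s_3,s_4)=(\alpha,\,m,\,-n,\,-m).
\]
Indices are read modulo $4$. Since $|pq+1|\ge2|p|$, the numbers $\alpha$ and $n$ have the same sign.

Let $V=D\times S^1$, and let $z_1,z_2,z_3$ be interior points lying in this order on a diameter $\ell$ of the disk $D$. Four meridian disks $D_i$ cut $V$ into regions $H_i$, with $H_i$ between $D_i$ and $D_{i+1}$. Start with the three strings $z_j\times S^1$ and insert $R(s_i)$ in $H_i$, on the strings $z_1,z_2$ if $i$ is odd and on $z_2,z_3$ if $i$ is even. The result $K'$ is the pattern described by tangles in \cite[Section 2]{AE}; the opposite convention for crossings would give mirror images throughout. It is a knot if $p$ is even and a two-component link if $p$ is odd, and we allow both.

Let $\tV$ be the double cover of $V$ branched along $K'$ in which the longitude $\{\mathrm{point}\}\times S^1\subset\partial V$ lifts to closed curves. The double cover of $D$ branched at $z_1,z_2,z_3$ is a once-punctured torus $F$. The segments $z_1z_2$ and $z_2z_3$ lift to curves $c_1=c_3$ and $c_2=c_4$ that meet once. By the Montesinos trick, the preimage $W_i$ of $H_i$ is obtained from $F\times I$ by $s_i$-surgery on $c_i\times\frac12$, with the framing given by $F$. So $\tV$ is the cyclic union of the $W_i$ along the preimages $F_i$ of the disks $D_i$. Write $s_i=d_i/e_i$ in lowest terms, with $d_i\ge1$.

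\begin{lemma}\label{annulus}
Let $A$ be an incompressible annulus properly embedded in a handlebody $Z$, and suppose that $\partial A$ bounds an annulus $A'\subset\partial Z$. Then $A\cup A'$ bounds a solid torus $G$. Moreover, $A$ is parallel to $A'$ if the core of $A$ is not a proper power in $\pi_1(Z)$, or if attaching a $2$-handle to $G$ along this curve gives a ball.
\end{lemma}

\begin{proof}
Pushed into the interior of $Z$, the torus $A\cup A'$ is compressible, because $\pi_1(Z)$ is free. It does not lie in a ball, because $A$ is incompressible. Since $Z$ is irreducible, it bounds a solid torus $G$. Either hypothesis forces the core of $A$ to run exactly once around $G$, and then $G$ is a product between $A$ and $A'$.
\end{proof}

\begin{lemma}\label{block}
The manifold $W_i$ is a handlebody in which $F_i$ and $F_{i+1}$ are incompressible. Furthermore:
\begin{enumerate}
\item If a non-contractible simple closed curve in $F_i$ or $F_{i+1}$ is a proper power in $\pi_1(W_i)$, then it is parallel to $c_i$, and $d_i\ge2$.
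\item The inclusions of $F_i$ and $F_{i+1}$ are isomorphisms on rational homology. For a suitable orientation of $F$, with intersection form $\langle\,,\rangle$, the resulting map $H_1(F_i;\mathbb Q)\to H_1(F_{i+1};\mathbb Q)$ is
\[
\phi_i(h)=h+s_i^{-1}\langle c_i,h\rangle\,c_i .
\]
\item If $s_i$ is an integer, $W_i$ deformation retracts to the graph formed by $c_{i+1}\times\{0,1\}$ and a vertical arc joining these two curves.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a properly embedded arc $\delta_i\subset F$ that misses $c_i$ and meets $c_{i+1}$ once. It cuts $F$ into an annulus with core $c_i$. Hence the disk $\delta_i\times I$ cuts $W_i$ into a manifold $N_i$ obtained by surgery on the core of a solid torus. So $N_i$ is a solid torus and $W_i$ is a handlebody. For a suitable generator $x$ of $\pi_1(N_i)$ we have $c_i=x^{d_i}$, and the meridian of $c_i\times\frac12$ is $x^{-e_i}$. Thus, with a suitable base point, $\pi_1(W_i)$ is free on $x$ and $y=c_{i+1}\times0$, and
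\[
\pi_1(F_i)=\langle x^{d_i},y\rangle,\qquad c_{i+1}\times1=x^{\pm e_i}y .
\]
This shows that $F_i$ is incompressible, and by symmetry so is $F_{i+1}$. It also gives (3), and it gives (2) up to the sign of the second term. That sign is the same for all $i$, since an orientation-preserving homeomorphism of $F$ takes $c_1$ to $c_2$. We orient $F$ to make it positive.

For (1) it suffices to consider $F_i$. The curve is not a proper power in $\pi_1(F_i)$, which settles the case $d_i=1$. If it is not parallel to $c_i$, it is represented by a cyclically reduced word in $x^{d_i}$ and $y$ beginning with $y^{\pm1}$. Suppose that this word equals $g^j$ with $j\ge2$. Then $g$ is an initial segment of it that is followed by $y^{\pm1}$. So $g$ is itself a word in $x^{d_i}$ and $y$, a contradiction.
\end{proof}

Let $\Phi_i=\phi_{i+3}\phi_{i+2}\phi_{i+1}\phi_i$ be the monodromy at $F_i$. These four maps are conjugate. Put $u=1/\alpha$, $v=1/m$ and $w=1/n$. In the basis $c_1,c_2$, oriented so that $\langle c_1,c_2\rangle=1$,
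\[
\Phi_1=
\begin{pmatrix}1&0\\v&1\end{pmatrix}
\begin{pmatrix}1&-w\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\-v&1\end{pmatrix}
\begin{pmatrix}1&u\\0&1\end{pmatrix}
=\begin{pmatrix}1+vw&u-w+uvw\\ v^2w&1-vw+uv^2w\end{pmatrix}.
\]
The matrix of $\Phi_3$ is obtained by replacing $(u,v,w)$ with $(-w,-v,-u)$. As $uw>0$, we get
\begin{gather}
\operatorname{tr}\Phi_i=2+uv^2w>2,\label{trace}\\
\langle c_1,\Phi_1c_1\rangle=v^2w\quad\text{and}\quad
\langle c_1,\Phi_3c_1\rangle=-uv^2\quad\text{have opposite signs.}\label{signs}
\end{gather}
Since $\det\Phi_i=1$, \eqref{trace} shows that $\Phi_i$ has infinite order and has no eigenvalue $\pm1$.

\begin{lemma}\label{pattern}
The manifold $\tV$ is hyperbolic.
\end{lemma}

\begin{proof}
It is a union of handlebodies along incompressible surfaces, so it is irreducible and the $F_i$ are incompressible in it. In particular it is not a solid torus, so its boundary is incompressible. If it were Seifert fibered, $F_1$ would be isotopic to a horizontal surface and $\Phi_1$ would have finite order. It remains to show that an incompressible torus $S$ is boundary parallel.

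Isotope $S$ to meet the $F_i$ minimally. It cannot lie in a handlebody, so it is cut into incompressible annuli, none parallel into an $F_i$. Call such an annulus \emph{spanning} if it joins two different surfaces, and \emph{returning} otherwise. By Lemma \ref{block}(2), if one curve of intersection is null-homologous in its $F_i$, then all are. In that case they are parallel to the curves $\partial F_i$, so by Lemmas \ref{annulus} and \ref{block}(1) every annulus is boundary parallel in its $W_i$. Then all the annuli are spanning and parallel to $\partial F\times I$, and $S$ is parallel to $\partial\tV$.

Suppose instead that all the curves are non-separating. Those in the same $F_i$ are then parallel. Four consecutive spanning annuli would give an eigenvalue $\pm1$ of some $\Phi_i$. Hence there are returning annuli joined by a run of $j\le3$ spanning ones. Say that they lie in $W_i$ and $W_{i+j+1}$, and that the run passes through $W_{i+1},\dots,W_{i+j}$. By Lemmas \ref{annulus} and \ref{block}(1), their boundaries are parallel to $c_i$ and $c_{i+j+1}$, and $d_i,d_{i+j+1}\ge2$. Therefore
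\[
\phi_{i+j}\cdots\phi_{i+1}(c_i)=\pm c_{i+j+1}.
\]
This is false for $j=0$, and also for $j=1$, since $\phi_{i+1}(c_i)=c_i\pm c_{i+1}/s_{i+1}$. For $j=3$ it says that $\Phi_ic_i=\pm c_i$, which is false too. For $j=2$, applying $\phi_{i+2}^{-1}$ gives
\[
c_i\pm c_{i+1}/s_{i+1}=\pm(c_{i+1}\pm c_i/s_{i+2}),
\]
so $|s_{i+1}|=|s_{i+2}|=1$, and hence $|m|=1$. But one of $i$ and $i+3$ is even, so $|m|\ge2$, a contradiction.
\end{proof}

Call a properly embedded arc \emph{essential} if it cannot be homotoped into the boundary with its ends fixed. For $\delta_1=\delta_3$ we may take the preimage $\delta$ of the segment of $\ell$ that joins $z_3$ to $\partial D$ and misses $z_2$. Let $\kappa_1\subset F_1$ and $\kappa_3\subset F_3$ be the copies of $\delta$.

\begin{lemma}\label{arcs}
The arcs $\kappa_1$ and $\kappa_3$ are essential in $\tV$, and are not properly homotopic to each other. The exterior of $\kappa_1\cup\kappa_3$ in $\tV$ is a handlebody.
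\end{lemma}

\begin{proof}
Consider the infinite cyclic cover of $\tV$ dual to $F_1$. By Lemma \ref{block}(2) and Mayer--Vietoris, its rational first homology is identified with that of each lift of each $F_i$. These identifications respect $\langle\,,\rangle$, and under them a generator $\Phi$ of the deck group acts as $\Phi_i$. Given an arc in $\tV$, lift it and close it up by a path in the boundary $\partial F\times\mathbb R$. The resulting class $h$ does not depend on the path, because $\partial F$ is null-homologous. Another lift or orientation changes $h$ to $\pm\Phi^jh$. So $\langle h,\Phi h\rangle$ is an invariant of proper homotopy, and it vanishes for inessential arcs. The arc $\delta$ closes up to $\pm c_1$, so the first assertion follows from \eqref{signs}.

For $i=1,3$, removing a neighborhood of $\kappa_i$ amounts to removing a neighborhood of the disk $\delta\times I\subset W_i$. So the exterior is $N_1\cup W_2\cup N_3\cup W_4$, glued cyclically along incompressible annuli whose cores are copies of $c_1$. It is therefore irreducible. By Lemma \ref{block}(3), it is homotopy equivalent to the solid tori $N_1$ and $N_3$ joined by two arcs. Its fundamental group is free, so it is a handlebody.
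\end{proof}

Now let $\mathcal B\subset S^3$ be an unknotted M\"obius band, flat except for $-q$ half twists. Its boundary is a $(2,-q)$-torus knot $J$. Identify $\ell\times S^1$ with a collar of $\partial\mathcal B$, with $z_3$ on the inner side, and identify $V$ with a thickening of this collar. Let $K=K(m,n,p;q)$ be the image of $K'$, let $Q=\partial V$, and let $E(J)$ be the exterior of $V$. Then $\mathcal M=\mathcal B\cap E(J)$ is a M\"obius band, which cuts $E(J)$ into a solid torus.

The collar runs twice around $\mathcal B$. We place $H_1$ opposite $H_3$ and $H_2$ opposite $H_4$. Thus $K$ is the closure of a tangle on six strings, with the following three rows from top to bottom:
\begin{enumerate}
\item[(i)] $R(\alpha)$ on strings $1,2$ and $R(-n)$ on strings $5,6$;
\item[(ii)] $R(m)$ on strings $2,3$ and $R(-m)$ on strings $4,5$;
\item[(iii)] $-q$ half twists of all six strings.
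\end{enumerate}
The tangles on the right are seen from behind, which does not change them. Let $\beta\subset\mathcal B$ be the horizontal arc joining strings $3$ and $4$ just above row (i), at the level of $D_1$ and $D_3$. Let $b$ be a thin band in $\mathcal B$ with core $\beta$.

\begin{proposition}\label{unknot}
The band $b$ is trivializing.
\end{proposition}

\begin{proof}
The band move inserts a cup and a cap on strings $3,4$. Slide them along these strings in opposite directions, one passing through the twists, until they lie just below and just above row (ii). That row becomes $R(m)+R(-m)=R(0)$ on strings $2,5$. Slide this new cup and cap in the same way to row (i), which becomes $R(\alpha-n)=R(p/(pq+1))$ on the two remaining strings. The $-q$ half twists turn this tangle into $R(p)$. Joining the top of $R(p)$ to its bottom gives the unknot.
\end{proof}

\begin{proposition}\label{parity}
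Every trivializing band for $K$ meets $Q$. If $p$ is even, $K$ is a satellite knot with satellite torus $Q$.
\end{proposition}

\begin{proof}
The class of $K$ in $H_1(V;\mathbb Z/2)$ is nonzero, and a band move inside $V$ preserves it. A knot in this class does not lie in a ball in $V$, so $Q$ is incompressible in its complement and the knot is nontrivial. Finally, $K$ is not a core of $V$, since $\tV$ is not a solid torus.
\end{proof}

\section{Dehn surgery}

The double cover of $S^3$ branched along the unknot $K_b$ is $S^3$. The cocore of $b$ lifts to a knot $\tK=\tK(m,n,p;q)$, for which the covering involution is a strong inversion. By the Montesinos trick, the double cover $Y$ of $S^3$ branched along $K$ is obtained by an integral surgery on $\tK$. The core $k$ of the surgered solid torus is the preimage of $\beta$. The two covering involutions agree on the exterior $E$ of $\tK$, which is also the exterior of $k$ in $Y$.

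The longitude $\partial\mathcal M$ lifts to closed curves in $Y$, because $\mathcal M$ misses $K$. So the preimage of $V$ is $\tV$. Let $\tM$ and $T=\partial\tV$ be the preimages of $E(J)$ and $Q$, so that $Y=\tV\cup_T\tM$. The torus $T$ cuts $k$ into four arcs: $\kappa_1$ and $\kappa_3$ in $\tV$, and the two lifts of $\beta\cap\mathcal M$ in $\tM$.

\begin{lemma}\label{seifert}
The manifold $\tM$ is Seifert fibered over a disk with two exceptional fibers of order $|q|$. The two arcs of $k\cap\tM$ are essential, and their exterior in $\tM$ is a handlebody.
\end{lemma}

\begin{proof}
As $K$ and $J$ are homologous modulo $2$ in $V$, the manifold $\tM$ is the double cyclic cover of $E(J)$. Now $E(J)$ fibers over a disk with exceptional fibers of orders $2$ and $|q|$, which link $J$ respectively $|q|$ times and twice. The first is covered by one regular fiber, and the second by two fibers of order $|q|$. The new base is the double cover of the disk branched at one point, which is a disk.

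Together with an arc of $\partial\mathcal M$, the arc $\beta\cap\mathcal M$ forms a loop homotopic to the core of $\mathcal M$, which is the fiber of order $2$. This loop has order two in the quotient $\mathbb Z_2*\mathbb Z_{|q|}$ of $\pi_1(E(J))$ by the regular fiber, whereas the peripheral subgroup has infinite cyclic image. So $\beta\cap\mathcal M$ is essential, and so are its lifts.

In the exterior of $\beta\cap\mathcal M$, what remains of $\mathcal M$ is a disk, which cuts that exterior into a solid torus. Hence the exterior is a handlebody, and so is its double cover.
\end{proof}

\begin{lemma}\label{unique}
The manifold $Y$ is irreducible and is not Seifert fibered. Up to isotopy, $T$ is its only incompressible torus. Every loop homotopic to $k$ and transverse to $T$ meets $T$ at least four times.
\end{lemma}

\begin{proof}
Both $\tV$ and $\tM$ are irreducible with incompressible boundary, so $Y$ is irreducible and $T$ is incompressible. If $Y$ were Seifert fibered, $T$ could be made vertical or horizontal, and $\tV$ would be Seifert fibered. Incompressible annuli in $\tV$ are boundary parallel, so any incompressible torus can be isotoped off $T$. It is then parallel to $T$, by Lemma \ref{pattern} or Lemma \ref{seifert}.

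The lifts of $T$ to the universal cover of $Y$ are dual to a tree. The four arcs of $k$ are essential, so a lift of $k$ traces a path without backtracking in this tree. Thus $k$ acts with translation length $4$, which gives the last assertion.
\end{proof}

\begin{lemma}\label{hyperbolic}
The knot $\tK$ is hyperbolic.
\end{lemma}

\begin{proof}
Surgeries on torus knots, including the unknot, are Seifert fibered or reducible \cite{Mos}. So by Lemma \ref{unique} it suffices to show that every incompressible torus $S\subset E$ is boundary parallel.

The four-punctured torus $P=T\cap E$ cuts $E$ into two handlebodies, by Lemmas \ref{arcs} and \ref{seifert}. It is incompressible: a compressing disk, together with a disk in $T$, would bound a ball containing an arc of $k$, and that arc would be inessential. Isotope $S$ to meet $P$ minimally. Then $S$ is cut into incompressible annuli lying alternately in the two handlebodies, and none is parallel into $P$.

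Every curve of $S\cap T$ bounds a disk in $T$. Otherwise none does, since these curves are homotopic to one another and $T$ is incompressible. An annulus of $S\cap\tV$ is then incompressible in $\tV$, and so is parallel into $T$. The product region contains no arc of $k$, as these arcs are essential. So the annulus is parallel into $P$, a contradiction.

Let $A$ be one of the annuli, lying in $Z\in\{\tV,\tM\}$, and let $\Delta,\Delta'\subset T$ be the disks bounded by its boundary curves. Suppose first that $\Delta\subset\Delta'$, and let $G\subset Z$ be the region between $A$ and the annulus $\Delta'\setminus\operatorname{int}\Delta$. Adding a thin collar of $\Delta$ to $G$, as a $2$-handle, gives a region bounded by a sphere. This is a ball, since $Z$ is irreducible. An arc of $k$ in $G$ would lie in this ball with both ends in $\Delta'$, and would be inessential. So $G$ lies in the handlebody $Z\cap E$, and Lemma \ref{annulus} makes $A$ parallel into $P$, again a contradiction.

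Hence $\Delta$ and $\Delta'$ are disjoint, and $A\cup\Delta\cup\Delta'$ bounds a ball $B\subset Z$. This ball contains an arc of $k$, since $\partial\Delta$ is non-contractible in $P$. All such arcs run from $\Delta$ to $\Delta'$, because they are essential, so any two are properly homotopic. If $Z=\tV$, there is exactly one by Lemma \ref{arcs}. Every curve of $S\cap T$ lies on an annulus in $\tV$, and therefore encloses exactly one point of $k$. So $B$ contains exactly one arc when $Z=\tM$ as well.

The ball $B$ is obtained from $B\cap E$ by attaching a $2$-handle, the neighborhood of this arc. By Lemma \ref{annulus}, applied in $Z\cap E$, the annulus $A$ is parallel to $B\cap\partial E$. Thus $S$ consists of tubes that follow the arcs of $k$. The innermost tubes fit together into a torus parallel to $\partial E$, and this torus is $S$.
\end{proof}

We can now state and finish the proof of the theorem of \cite{AE}.

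\begin{theorem}\label{main}
Let $m,n,p,q$ be integers with $m,n\ne0$, $q$ odd and $|q|\ge3$. Then $\tK(m,n,p;q)$ is a strongly invertible hyperbolic knot, with an integral surgery that contains exactly one incompressible torus up to isotopy. This torus meets the surgered solid torus in four meridian disks, and cannot be isotoped to meet it in fewer. It is disjoint from the axis of the involution. The family contains infinitely many different knots.
\end{theorem}

\begin{proof}
The torus is $T$. It meets $k$ in four points, and it misses the axis because $Q$ misses $K$. Lemmas \ref{unique} and \ref{hyperbolic} give the other assertions about $\tK$ and $T$.

Since $T$ is unique, $Y$ determines its Seifert piece $\tM$, and hence $|q|$. So infinitely many manifolds $Y$ occur, and infinitely many branch sets $K$. A hyperbolic knot has only finitely many non-hyperbolic surgeries \cite{Th}, so infinitely many knots $\tK$ occur as well.
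\end{proof}

\section{Concluding remarks}

The proof of Lemma \ref{hyperbolic} uses little about the examples. It applies to any knot in $S^3$ with a surgery $\tV\cup_T\tM$ in which $\tV$ is hyperbolic and $\tM$ is irreducible with incompressible boundary, provided that $T$ cuts the dual knot into essential arcs, that their exterior on each side is a handlebody, and that no two of the arcs in $\tV$ are properly homotopic.

Patterns with more strings are proposed in the concluding remarks of \cite{AE}, and we do not treat them here. For those with an odd number of strings there is still a rational monodromy, but $F$ has higher genus, so disjoint non-separating curves in it need not be parallel. Does some condition on this monodromy still detect when the cover of the pattern is hyperbolic?

\end{document}
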